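\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}{Observation}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Sums of distinct powers of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\beta$ be a Salem number. A \emph{Newman polynomial} is a polynomial
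$$1+w_{1}X+\cdots+w_{n}X^{n}$$
where $w_{j}\in\{0,1\}$ for all $j$. In this paper, we prove that $-\beta$ is a root of a Newman polynomial if and only if $\beta<(1+\sqrt5)/2$. This settles the Salem case left open by Hare and Mossinghoff. Moreover, for every such $\beta$, we determine all sums of distinct powers of $-\beta$, we show that $\beta$ is a root of a polynomial with coefficients $\pm1$, and we show that each element of $\Q(\beta)\cap(0,1/(\beta-1))$ has an eventually periodic expansion in base $\beta$ with digits $0$ and $1$.
\end{abstract}

\section{Introduction}

When $\beta<2$ is a Salem number, the pigeonhole principle shows that $\beta$ is a root of a nonzero polynomial with coefficients $0,\pm1$. This argument produces a difference of two polynomials, so it gives nothing when only the coefficients $0$ and $1$ are allowed. Hare and Mossinghoff studied the latter problem for negative Pisot and Salem numbers. They solved it for Pisot numbers, while for Salem numbers the answer has been known only in special cases. In this paper, we solve it for all Salem numbers.

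Let us fix the terminology. An algebraic integer $\beta>1$ is a \emph{Salem number} if its other conjugates have modulus at most $1$ and one of them has modulus $1$. Then $\beta$ is a unit, $1/\beta$ is a conjugate of $\beta$, and all remaining conjugates lie on the unit circle (see \cite{salem}). Denote by $z\mapsto z'$ the automorphism of $\Q(\beta)$ with $\beta'=1/\beta$, and put
$$z^{*}:=-z'/\beta,\qquad M:=\frac1{\beta-1},\qquad I:=(0,M),\qquad \varphi:=\frac{1+\sqrt5}2.$$
An \emph{expansion} of $x\in I$ is any representation $x=\sum_{n\ge1}w_{n}\beta^{-n}$ with $w_{n}\in\{0,1\}$. A \emph{Newman polynomial} has coefficients in $\{0,1\}$ and constant term $1$. A \emph{Littlewood polynomial} has all its coefficients in $\{-1,1\}$.

Odlyzko and Poonen proved that every root of a Newman polynomial has modulus less than $\varphi$ (\cite{op}). In \cite{hm}, Hare and Mossinghoff showed that $-\beta$ is a root of a Newman polynomial when $\beta<\varphi$ is a Pisot number and $-\beta$ has no positive conjugate. They obtained the same conclusion for the Salem numbers $\beta<\varphi$ which arise by Salem's construction from small Pisot numbers and, by computation, for those of degree at most $20$. The algorithm of Drungilas, Jankauskas and \v{S}iurys decides whether a given monic polynomial has a Newman or a Littlewood multiple, provided that it has no root on the unit circle (\cite{djs}). For recent computations, see \cite{idris}.

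Conjugates on the unit circle are also the obstacle in the study of periodic expansions. Schmidt conjectured that each element of $\Q(\beta)\cap[0,1)$ has an eventually periodic greedy expansion when $\beta$ is a Salem number (\cite{schmidt}). With a sufficiently large set of integer digits, such conjugates can be kept bounded (cf.\ \cite{atz}), and V\'avra obtained eventually periodic representations over such a digit set (\cite{vavra}).

Our main result is the following.

\begin{Thm}\label{newman}
Let $\beta$ be a Salem number. Then $-\beta$ is a root of a Newman polynomial if and only if $\beta<\varphi$.
\end{Thm}

We derive it from a general finiteness theorem.

\begin{Thm}\label{main}
Let $\beta<\varphi$ be a Salem number, and let $x,y\in\Q(\beta)$ satisfy $x\in I$ and $y^{*}\in I$. Then for every sufficiently large $n$ with $\beta^{n}x-y\in\Z[\beta]$, there are $w_{1},\dots,w_{n}\in\{0,1\}$ such that
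$$\beta^{n}x-y=w_{1}\beta^{n-1}+\cdots+w_{n-1}\beta+w_{n}.$$
\end{Thm}

\begin{Cor}\label{cor}
Let $\beta<\varphi$ be a Salem number.
\begin{description}
\item{(1)} The finite sums of distinct numbers $(-\beta)^{j}$ $(j\ge0)$ are exactly the $z\in\Z[\beta]$ with
$$-\frac{\beta}{\beta^{2}-1}<z'<\frac{\beta^{2}}{\beta^{2}-1}.$$
In particular, each element of $\Z[\beta]$ is a finite sum of distinct numbers $(-\beta)^{j}$ $(j\in\Z)$.
\item{(2)} Each $x\in\Q(\beta)\cap I$ has an eventually periodic expansion. It has a purely periodic expansion if and only if $x^{*}\in I$.
\item{(3)} $\beta$ is a root of a Littlewood polynomial.
\end{description}
\end{Cor}

The expansions in (2) need not be greedy, so Schmidt's conjecture does not follow. Our proof gives no explicit bound for the degrees of the polynomials.

The argument occupies three sections. In section \ref{sec:one}, we show that one suitable conjugate on the unit circle can be pushed in any direction by the choice of an expansion. In section \ref{sec:all}, we use this conjugate to construct random expansions which equidistribute from \emph{every} starting point, and we deduce that all conjugates on the unit circle can be controlled at once (see Theorem \ref{steer}). In section \ref{sec:exact}, we turn this approximate control into exact identities and prove the results above. Two numerical remarks are verified in the Appendix.

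\section{Preliminary}\label{sec:one}

From now on, $\beta<\varphi$ is a Salem number. Note that $M>\beta$. Let $\lambda_{1},\dots,\lambda_{m}$ be its conjugates in the upper half plane. For $z\in\Q(\beta)$, let $\pi(z)\in\C^{m}$ be the vector of the images of $z$ under the embeddings $\beta\mapsto\lambda_{j}$. We use the Euclidean norm on $\C^{m}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{Remark}\label{conj}
We can number the conjugates so that $\lambda_{1}=-e^{-i\psi}$ with $0<\psi\le3\pi/10$.
\end{Remark}

The proof is in the Appendix. We fix such a numbering. For a word $w=w_{1}\cdots w_{n}$ over $\{0,1\}$, of length $|w|=n$, define
$$[w]:=\sum_{i=1}^{n}w_{i}\beta^{-i}\in\Z[\beta],\qquad [w]_{j}:=\sum_{i=1}^{n}w_{i}\lambda_{j}^{-i},\qquad T_{w}(x):=\beta^{n}(x-[w]).$$
Let $\TT$ be the unit circle. For $\theta=(\theta_{1},\dots,\theta_{m})\in\TT^{m}$, put
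$$g_{j}(w,\theta):=\re(\theta_{j}[w]_{j}),\qquad R\theta:=(\lambda_{1}^{-1}\theta_{1},\dots,\lambda_{m}^{-1}\theta_{m}).$$
Let $\kappa:=1/(\beta+1)$. The inequality $\beta<\varphi$ is equivalent to $1+\beta\kappa<M$. Fix $a>0$ with $2a\le\min\{(M-1-\beta\kappa)/2,\ \beta^{-2}\}$, and put
$$J_{0}:=[2a,M-2a],\qquad J:=[a,M-a].$$
The goal of this section is the next theorem.

\begin{Thm}\label{one}
Let $K\subset I$ be compact. There are $c,C>0$ such that for all $x\in K$, $\theta\in\TT^{m}$ and $n\ge C$, some word $w$ of length $n$ satisfies
$$T_{w}(x)\in J_{0}\quad\text{and}\quad g_{1}(w,\theta)\ge cn.$$
\end{Thm}

\subsection{Basic properties of words}

For words $u$ and $v$, we have
$$T_{uv}=T_{v}\circ T_{u},\qquad g_{j}(uv,\theta)=g_{j}(u,\theta)+g_{j}(v,R^{|u|}\theta).$$
Let $I_{w}:=T_{w}^{-1}(I)$. Since $\beta<2$, we have $I=I_{0}\cup I_{1}$. Hence $I$ is the union of the intervals $I_{w}$ with $|w|=n$, for each $n$. We often use
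\begin{equation}\label{eq:01}
I_{01}=(\beta^{-2},M-\beta^{-1})\subset J_{0}.
\end{equation}

The map $z\mapsto z^{*}$ is an additive involution of $\Q(\beta)$ which preserves $\Z[\beta]$. It reverses words in the following sense. Write $\tilde w=w_{n}\cdots w_{1}$.

\begin{Obs}\label{rev}
Let $x\in\Q(\beta)$ and $|w|=n$. Then $T_{w}(x)^{*}=[\tilde w]+\beta^{-n}x^{*}$. Hence $T_{w}(x)=y$ if and only if $T_{\tilde w}(y^{*})=x^{*}$.
\end{Obs}

\begin{proof}
Apply $z\mapsto z^{*}$ to $T_{w}(x)=\beta^{n}x-\sum_{i}w_{i}\beta^{n-i}$.
\end{proof}

It is known that $\lambda_{1},\dots,\lambda_{m}$ are multiplicatively independent (\cite{salem}, Chapter III). Therefore, for each $N\ge1$, the Haar measure $d\theta$ is the only $R^{N}$-invariant probability measure on $\TT^{m}$.

\subsection{Excursions}

For $\beta<\varphi$, every point of $I$ has a continuum of expansions (\cite{ejk}). We need a precise form of this branching. Given $x\in I$ and digits $w_{1},w_{2},\dots$, put
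$$\tau_{n}:=(-1)^{n}(2w_{n}-1),\qquad y_{n}:=(-1)^{n}\bigl(2T_{w_{1}\cdots w_{n-1}}(x)-M\bigr).$$
Choosing the digits is the same as choosing the signs $\tau_{n}$, and
$$y_{n+1}=-\beta y_{n}+\tau_{n}.$$
We call $n$ \emph{free} if $|y_{n}|\le\kappa$. If $n$ is not free, then we call $\tau_{n}=\sgn y_{n}$ the \emph{default sign}. Let $n$ be free and $\tau\in\{-1,1\}$. The \emph{excursion of sign $\tau$} from $n$ takes $\tau_{n}=\tau_{n+1}=\tau$, and then takes default signs until the first free time $n+\ell_{\tau}\ge n+2$.

\begin{Lem}\label{exc}
\
\begin{description}
\item{(1)} Starting from $\kappa<|y_{n}|<M$, the default signs alternate and decrease $|y|$ until a free time is reached. The number of steps is bounded in terms of a lower bound for $M-|y_{n}|$.
\item{(2)} An excursion of sign $\tau$ has bounded length, its signs form a prefix of $\tau,\tau,-\tau,\tau,-\tau,\dots$, and $|y|\le1+\beta\kappa$ along it.
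\item{(3)} If $\ell_{\tau}>2$, then $\ell_{-\tau}\le3$.
\end{description}
\end{Lem}

\begin{proof}
(1) The default sign gives $y_{n+1}=-(\beta|y_{n}|-1)\sgn y_{n}$, where $\beta|y_{n}|-1>\beta\kappa-1=-\kappa$. So either $n+1$ is free, or $y_{n+1}$ has the opposite sign to $y_{n}$ and $M-|y_{n+1}|=\beta(M-|y_{n}|)$.

(2) We have $|y_{n+1}|\le1+\beta\kappa$ and $y_{n+2}=\beta^{2}y_{n}-(\beta-1)\tau$. Hence
$$|y_{n+2}|\le\beta(1+\beta\kappa)-1<1+\beta\kappa,\qquad \tau y_{n+2}\le\beta^{2}\kappa-(\beta-1)=\kappa.$$
So if $n+2$ is not free, then $\tau y_{n+2}<-\kappa$ and the default sign is $-\tau$. Now apply (1).

(3) Let $y$ and $\bar y$ be the values of $y_{n+2}$ in the excursions of signs $\tau$ and $-\tau$. Since $\tau y<-\kappa$, we have $\tau\bar y=\tau y+2(\beta-1)<2(\beta-1)-\kappa$. If $\ell_{-\tau}>2$, then $|\bar y|=\tau\bar y$ by the proof of (2). Since $\beta(\beta-1)<1$, we get $\beta|\bar y|-1<1-\beta\kappa=\kappa$. Thus $\ell_{-\tau}=3$.
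\end{proof}

The next remark, also proved in the Appendix, is the reason for our choice of $\lambda_{1}$.

\begin{Remark}\label{trig}
For $\alpha\in\R$, put $s_{i}=\sin(\alpha+i\psi)$. If $s_{-1}+s_{0}\le0$ and $-s_{0}\le0$, then the three numbers
$$s_{-1}+s_{0}+s_{1}+s_{2},\qquad s_{2}-s_{0},\qquad s_{2}+s_{3}-s_{0}$$
are positive.
\end{Remark}

\subsection{Proof of Theorem \ref{one}}

\begin{proof}[Proof of Theorem \ref{one}]
Choose $\alpha_{0}$ so that $b_{n}:=\sin(\alpha_{0}+n\psi)$ satisfies
$$b_{n-1}+b_{n}=2\cos(\psi/2)\re(\theta_{1}e^{in\psi})$$
for all $n$. Since $\lambda_{1}^{-n}=(-1)^{n}e^{in\psi}$ and $(-1)^{n}w_{n}=(\tau_{n}+(-1)^{n})/2$, we have
\begin{equation}\label{eq:score}
2\cos(\psi/2)\,g_{1}(w,\theta)=\sum_{1\le n<|w|,\ \tau_{n}=\tau_{n+1}}\tau_{n}b_{n}+O(1).
\end{equation}
Put $\tau_{0}=1$. By Lemma \ref{exc}-(1), default signs lead from $x\in K$ to a free time in a bounded number of steps.

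Suppose that we have arrived at a free time $n$. Let $\tau=\tau_{n-1}$, and choose $\alpha$ so that $\tau b_{n+i}=s_{i}$ in the notation of Remark \ref{trig}. By Lemma \ref{exc}-(2), the excursion of sign $\tau$ adds $s_{-1}+s_{0}$ to the sum in \eqref{eq:score}, and the excursion of sign $-\tau$ adds $-s_{0}$. By Lemma \ref{exc}-(3), at least one of the following pairs of successive excursions is also available:
$$
\begin{array}{lll}
\text{case} & \text{signs of the two excursions} & \text{amount added}\\ \hline
\ell_{\tau}=2 & \tau,\ \tau & s_{-1}+s_{0}+s_{1}+s_{2}\\
\ell_{-\tau}=2 & -\tau,\ \tau & s_{2}-s_{0}\\
\ell_{-\tau}=3 & -\tau,\ \tau & s_{2}+s_{3}-s_{0}.
\end{array}
$$
Consider the maximum of $s_{-1}+s_{0}$, $-s_{0}$ and the least entry of the last column. It is a continuous periodic function of $\alpha$, and it is positive by Remark \ref{trig}. So in a bounded number of steps, we can reach another free time and increase the sum by a fixed positive amount. We repeat this forever. From the first free time on, $|y_{n}|\le1+\beta\kappa$, and so the corresponding points lie in $J_{0}$. Hence all sufficiently long prefixes of the resulting sequence have the required properties.
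\end{proof}

\section{Control of All Conjugates}\label{sec:all}

In this section, we prove the following theorem.

\begin{Thm}\label{steer}
There is $C_{0}>0$ with the following property. Let $x\in I$, and let $V\subset\C^{m}$ be bounded. Then for every sufficiently large $n$ and every $v\in V$, some word $w$ of length $n$ satisfies
$$T_{w}(x)\in J\quad\text{and}\quad\|\pi([w])-v\|\le C_{0}.$$
\end{Thm}

\subsection{Random expansions}

We choose the digits at random, as in \cite{dk}. Our probabilities depend on the current point and on a phase $\theta\in\TT^{m}$.

\begin{Def}
A \emph{rule of length $N$} is a family of continuous functions $p_{w}:J\times\TT^{m}\to[0,1]$ $(|w|=N)$, uniformly Lipschitz in the first variable, such that $\sum_{w}p_{w}=1$ and $p_{w}(x,\theta)=0$ whenever $T_{w}(x)\notin J$. It is \emph{fair} if for all $(x,\theta)$,
$$\sum_{w}p_{w}(x,\theta)g_{1}(w,\theta)=0\quad\text{and}\quad\sum_{w}p_{w}(x,\theta)g_{1}(w,\theta)^{2}>0.$$
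\end{Def}

A rule defines a Markov chain $Z_{n}=(x_{n},\theta^{(n)})$ on the compact space $J\times\TT^{m}$. It moves from $(x,\theta)$ to $(T_{w}(x),R^{N}\theta)$ with probability $p_{w}(x,\theta)$. The transition operator preserves continuous functions, and each stationary probability measure projects to $d\theta$.

\begin{Prop}\label{ac}
Every stationary probability measure of a fair rule is absolutely continuous with respect to $dx\,d\theta$.
\end{Prop}

The proof uses entropy increments as in \cite{kv} and Garsia's separation estimate \cite{garsia}. Its last part compares nearby trajectories by means of a reverse martingale. This is in the spirit of the drift argument of Benoist and Quint \cite{bq} and the cancellation argument of Dolgopyat \cite{dolgopyat}.

\begin{proof}
By ergodic decomposition, we may assume that the stationary measure $\mu$ is ergodic. Let $(Z_{n})_{n\in\Z}$ be the associated stationary ergodic chain, and put $B=\beta^{N}$. Let $\nu$ be the conditional law of $x_{n}$ given $Z_{0}$, for $n\ge1$. It has finite support. Let $H_{n}$ be the expectation of its Shannon entropy. We divide the proof into four steps.

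(i) \emph{We have $H_{n}\ge c\log n$ when $n$ is a power of $2$.}

Let $W$ be the word chosen in the first $n$ steps, and put $S_{n}=g_{1}(W,\theta^{(0)})$. The number $[W]=x_{0}-B^{-n}x_{n}$ determines its conjugate $[W]_{1}$. So $S_{n}$ is a function of $Z_{0}$ and $x_{n}$.

Fix $Z_{0}$. By fairness, $(S_{n})$ is a martingale with bounded increments, whose conditional variances are bounded below. Hence, using Burkholder's inequality for the last estimate,
$$\E S_{n}=0,\qquad \E S_{n}S_{2n}=\E S_{n}^{2}\ge cn,\qquad \E S_{n}^{4}\le Cn^{2}.$$
Let $\PP_{1}$ be the law of $(x_{n},x_{2n})$, and let $\PP_{2}$ be the product of its marginals. Then $f=S_{n}S_{2n}$ satisfies
$$cn\le\int f\,d(\PP_{1}-\PP_{2})\le\Bigl(\int f^{2}\,d(\PP_{1}+\PP_{2})\Bigr)^{1/2}\|\PP_{1}-\PP_{2}\|^{1/2}\le Cn\|\PP_{1}-\PP_{2}\|^{1/2}.$$
By Pinsker's inequality, the mutual information of $x_{n}$ and $x_{2n}$ given $Z_{0}$ is at least a positive constant independent of $n$ and $Z_{0}$. By the Markov property and stationarity, its expectation is $H_{2n}-H_{n}$. Thus (i) holds.

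(ii) \emph{There is $c_{1}>0$ such that for arbitrarily large $k$, we can find $n\ge1$ and a random point $\bar x$ whose conditional law given $Z_{0}$ is at most $2\nu$ and which satisfies}
\begin{equation}\label{eq:pair}
\PP\bigl(B^{-k-1}<|x_{n}-\bar x|\le B^{-k}\bigr)\ge c_{1}.
\end{equation}

Two distinct atoms of $\nu$ differ by a nonzero algebraic integer $\delta=\sum_{0\le i<nN}e_{i}\beta^{i}$ with $|e_{i}|\le1$. We have $|\delta'|\le\beta M$, and the images of $\delta$ under the $2m$ nonreal embeddings have modulus at most $nN$. Taking the norm, we get $|\delta|\ge cn^{-2m}$.

For $k\in\Z$, put
$$\nu_{k}(x):=\nu([x-B^{-k},x+B^{-k}]),\qquad r_{k}:=\nu_{k}(x_{n})/\nu_{k+1}(x_{n})\ge1.$$
Then $r_{k}=1$ unless $-C\le k\le C\log n$, and $\sum_{k}\E\log r_{k}=H_{n}$. For each interval $U$ of length $B^{-k}$, we have $\nu_{k}\ge\nu(U)$ on $U$, and so
\begin{equation}\label{eq:cover}
\int_{U}\frac{d\nu(x)}{\nu_{k}(x)}\le1.
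\end{equation}
An interval of length $2B^{-k}$ is covered by at most $2B+1$ intervals of length $B^{-k-1}$. So Fubini's theorem and \eqref{eq:cover} give $\E r_{k}\le2B+1$. In particular, $\E\log r_{k}$ is bounded. By (i), for each large power $n$ of $2$, there is therefore $k\ge c\log n$ with $\E\log r_{k}\ge c$. Since $\log r\le\sqrt{r-1}$ for $r\ge1$, the Cauchy--Schwarz inequality gives
$$c^{2}\le\E r_{k}\cdot\E(1-1/r_{k}).$$
Now draw $\bar x$ from $\nu$ conditioned on $[x_{n}-B^{-k},x_{n}+B^{-k}]$. The probability in \eqref{eq:pair} equals $\E(1-1/r_{k})$, and the conditional law of $\bar x$ is at most $2\nu$ by \eqref{eq:cover}. Thus (ii) holds.

(iii) \emph{Fix $t\ne0$, and put $F_{k}(z):=\E(e^{itx_{k}}\mid Z_{0}=z)$. There is $C_{1}>0$, independent of $t$ and $k$, with the following property. If $d:=B^{k}|x-\bar x|\le1/|t|$ and $|F_{k}(x,\theta)|\ge\eta:=4C_{1}/|t|$, then}
\begin{equation}\label{eq:osc}
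|F_{k}(x,\theta)-F_{k}(\bar x,\theta)|\ge C_{1}d.
\end{equation}

Write $F_{k}(x,\theta)=e^{itB^{k}x}A(x,\theta)$. Here $A$ is the expectation of $e^{-itB^{k}[W]}$, where $W$ is the word chosen in $k$ steps. As long as the chains from $x$ and $\bar x$ choose the same words, their distance after $l$ steps is $B^{l}|x-\bar x|$. So the Lipschitz condition gives
$$|A(x,\theta)-A(\bar x,\theta)|\le C\sum_{l<k}B^{l}|x-\bar x|\le C_{1}d.$$
Since $|e^{itd}-1|\ge|t|d/2$, the left-hand side of \eqref{eq:osc} is at least $\eta|t|d/2-C_{1}d=C_{1}d$.

(iv) \emph{Conclusion.}

By the reverse martingale theorem, $F_{k}(Z_{l-k})$ converges almost surely and in $L^{1}$ as $k\to\infty$. Call the limit $\Phi_{l}$. Assume that $\PP(|\Phi_{0}|>\eta)>0$. Take $j_{1}\ge0$ with $B^{-j_{1}}\le1/|t|$. By ergodicity, there is $j_{2}$ such that
$$\PP\Bigl(\max_{j_{1}\le j\le j_{2}}|\Phi_{-j}|>\eta\Bigr)>1-c_{1}/2.$$
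Since $F_{k-j}(Z_{-k})\to\Phi_{-j}$, stationarity gives, for all large $k$ and all $n$,
$$\PP\Bigl(\max_{j_{1}\le j\le j_{2}}|F_{k-j}(Z_{n})|>\eta\Bigr)>1-c_{1}/2.$$
Take $k$, $n$ and $\bar x$ from (ii), and put $\bar Z=(\bar x,\theta^{(n)})$. With probability at least $c_{1}/2$, both the last event and the event in \eqref{eq:pair} occur. So by (iii),
\begin{equation}\label{eq:low}
\sum_{j=j_{1}}^{j_{2}}\E|F_{k-j}(Z_{n})-F_{k-j}(\bar Z)|\ge\frac{c_{1}}2\,C_{1}B^{-j_{2}-1}.
\end{equation}
On the other hand, the conditional law of $\bar x$ is at most $2\nu$. So the $j$-th term of \eqref{eq:low} is at most
$$3\,\E|F_{k-j}(Z_{n})-F_{n+k-j}(Z_{0})|.$$
By stationarity and the $L^{1}$ convergence above, this tends to $0$ as $k\to\infty$, uniformly in $n$. This contradicts \eqref{eq:low}. Hence $|\Phi_{0}|\le4C_{1}/|t|$ almost surely.

Let $\mu_{\theta}$ be the conditional law of $x_{0}$ given $\theta^{(0)}=\theta$. Each $Z_{-k}$ determines $\theta^{(0)}$, so
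$$\Bigl|\int e^{itx}\,d\mu_{\theta}(x)\Bigr|=|\E(\Phi_{0}\mid\theta^{(0)}=\theta)|\le4C_{1}/|t|.$$
For almost every $\theta$, this holds for all rational $t\neq0$, and by continuity for all $t\neq0$. By Plancherel's theorem, $\mu_{\theta}$ has a density.
\end{proof}

\subsection{Preparation for the Proof of Theorem \ref{steer}}

We extend each $\rho\in L^{1}(J)$ by zero, and denote by $\Var\rho$ its essential variation on $\R$. Thus $\|\rho\|_{\infty}\le\Var\rho$ and $\|\rho\|_{1}\le M\Var\rho$. A rule of length $N$ acts on densities by the operators
$$(\cL_{\theta}\rho)(y)=\beta^{-N}\sum_{w}p_{w}(T_{w}^{-1}y,\theta)\,\rho(T_{w}^{-1}y),\qquad \cL_{\theta}^{k}:=\cL_{R^{(k-1)N}\theta}\cdots\cL_{R^{N}\theta}\cL_{\theta}.$$
They are positive and preserve integrals. The product rule gives $\sum_{w}\Var(p_{w}\rho)\le\Var\rho+C\|\rho\|_{1}$. By iteration, we obtain the Lasota--Yorke inequality (cf.\ \cite{ly})
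\begin{equation}\label{eq:ly}
\Var(\cL_{\theta}^{k}\rho)\le\beta^{-kN}\Var\rho+C\|\rho\|_{1},
\end{equation}
where $C$ depends only on $\beta$, $N$ and the Lipschitz constants. We call the rule \emph{mixing} if there are $C>0$ and $q<1$ such that for all $k$ and $\theta$,
$$\Var(\cL_{\theta}^{k}\zeta)\le Cq^{k}\Var\zeta\quad\text{whenever }\int\zeta\,dx=0.$$

\begin{Lem}\label{unique}
A fair mixing rule has a unique stationary probability measure $\mu=\rho_{\theta}(x)\,dx\,d\theta$. We have $\sup_{\theta}\Var\rho_{\theta}<\infty$ and $\cL_{\theta}\rho_{\theta}=\rho_{R^{N}\theta}$. For each continuous $f$,
\begin{equation}\label{eq:cesaro}
\frac1k\sum_{l=0}^{k-1}\E(f(Z_{l})\mid Z_{0}=z)\longrightarrow\int f\,d\mu\quad\text{uniformly in }z.
\end{equation}
If the rule depends on $\theta$ only through $\theta_{1}$, then so does $\rho_{\theta}$.
\end{Lem}

\begin{proof}
Let $\rho$ be the uniform probability density on $J$. By mixing, $\cL^{k}_{R^{-kN}\theta}\rho$ is a Cauchy sequence for $\Var$, uniformly in $\theta$. Its limit $\rho_{\theta}$ has the stated properties and defines a stationary measure.

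By Proposition \ref{ac}, any stationary probability measure has densities $\bar\rho_{\theta}$, and $\cL_{\theta}\bar\rho_{\theta}=\bar\rho_{R^{N}\theta}$ for almost all $\theta$. The operators do not increase the $L^{1}$ norm, and functions of bounded variation are dense in $L^{1}$. So mixing and dominated convergence give
$$\int\|\bar\rho_{\theta}-\rho_{\theta}\|_{1}\,d\theta=\int\|\cL_{\theta}^{k}(\bar\rho_{\theta}-\rho_{\theta})\|_{1}\,d\theta\longrightarrow0.$$
Thus $\mu$ is unique. Finally, every weak limit of the averaged laws in \eqref{eq:cesaro}, with $z$ allowed to depend on $k$, is stationary. This proves \eqref{eq:cesaro}.
\end{proof}

Now we construct a fair mixing rule. Apply Theorem \ref{one} to $\theta$ and $-\theta$. We get an even integer $N$ with $\beta^{-N}M\le a/2$ such that for each $(x,\theta)\in J\times\TT^{m}$, there are words $w^{\pm}$ of length $N$ with
\begin{equation}\label{eq:pm}
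T_{w^{\pm}}(x)\in J_{0},\qquad g_{1}(w^{+},\theta)\ge2,\qquad g_{1}(w^{-},\theta)\le-2.
\end{equation}
We fix this $N$. Let $D(y):=\dist(y,\R\setminus J)$. For $|b|\le1$, consider the following equation in $\xi\in\R$:
$$\sum_{|w|=N}D(T_{w}(x))\,(g_{1}(w,\theta)-b)\,e^{\xi(g_{1}(w,\theta)-b)}=0.$$
The left-hand side is uniformly bounded at $\xi=0$, and its derivative in $\xi$ is at least $a$ by \eqref{eq:pm}. So there is a unique solution $\xi$, which is bounded and Lipschitz in $(x,\theta,b)$. Let $P_{b}$ be the rule whose probabilities are proportional to $D(T_{w}(x))e^{\xi g_{1}(w,\theta)}$. Then the mean of $g_{1}$ under $P_{b}$ is $b$, the constant in \eqref{eq:ly} is uniform in $b$, and
\begin{equation}\label{eq:pos}
p_{w}(x,\theta)\ge c\quad\text{whenever }\dist(T_{w}(x),J_{0})\le a/2.
\end{equation}
In particular, $P_{0}$ is fair. In the rest of this section, $\cL$ refers to $P_{0}$.

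\begin{Lem}\label{base}
\
\begin{description}
\item{(1)} $P_{0}$ is mixing, and its stationary densities satisfy $\rho^{0}_{\theta}\ge c$ on $J_{0}$.
\item{(2)} Let $\gamma_{j,k}(x,\theta)$ be the expectation of $g_{j}(W,\theta)$, where $W$ is the word chosen in $k$ steps of $P_{0}$ from $(x,\theta)$. Then $\iint\gamma_{j,k}\,\rho^{0}_{\theta}\,dx\,d\theta=0$, and $\gamma_{j,k}=o(k)$ uniformly in $(x,\theta)$.
\end{description}
\end{Lem}

\begin{proof}
(1) We first prove a covering property.

\emph{Claim.} For each $A>0$, there are $k$ and $c>0$ such that $\cL_{\theta}^{k}\rho\ge c$ on $J_{0}$ for every $\theta$ and every probability density $\rho$ with $\Var\rho\le A$.

Divide $J$ into equal intervals of length $\ell\le1/(2A)$. The lower sum of $\rho$ for this partition is at least $1-\ell A\ge1/2$. So $\rho\ge1/(2M)$ on one of the intervals. Let $x$ be its midpoint, and take $k\ge2$ with $\beta^{(k-1)N}\ell\ge a$. By \eqref{eq:pm}, we can apply $k-1$ words of length $N$ to $x$ so that each successive image lies in $J_{0}$. By \eqref{eq:pos}, all points within $\beta^{-(k-1)N}a/2$ of $x$ choose these words with probability bounded below. Hence $\cL_{\theta}^{k-1}\rho\ge c$ on an interval of radius $a/2$ centred in $J_{0}$. This interval contains some $I_{w}$ with $|w|=N$. Since $T_{w}(I_{w})\supset J_{0}$, one more application of \eqref{eq:pos} proves the Claim.

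Let $\int\zeta\,dx=0$ and $\Var\zeta=1$. By \eqref{eq:ly}, the variations of all $\cL_{\theta}^{l}\zeta$ are uniformly bounded. Fix $\varepsilon>0$. While $\|\cL_{\theta}^{l}\zeta\|_{1}\ge\varepsilon$, the Claim applies to the normalized positive and negative parts of $\cL_{\theta}^{l}\zeta$. Their images partly cancel on $J_{0}$, so a fixed number of steps reduces the $L^{1}$ norm by a fixed factor. Hence $\|\cL_{\theta}^{l}\zeta\|_{1}<\varepsilon$ for some $l$ independent of $\zeta$ and $\theta$. Taking $\varepsilon$ small and using \eqref{eq:ly} again, we find $l'$, independent of $\zeta$ and $\theta$, with $\Var(\cL_{\theta}^{l'}\zeta)\le1/2$. Thus $P_{0}$ is mixing. The lower bound for $\rho^{0}_{\theta}$ follows from Lemma \ref{unique} and the Claim.

(2) By fairness, $\gamma_{1,k}=0$. Let $j\ge2$. The probabilities and $\rho^{0}_{\theta}$ do not depend on $\theta_{j}$, so integration over $\theta_{j}$ gives the first assertion. The second follows from \eqref{eq:cesaro} with $f=\gamma_{j,1}$.
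\end{proof}

The following consequence is needed in section \ref{sec:exact}.

\begin{Lem}\label{dense}
\
\begin{description}
\item{(1)} Let $x\in I$, and let $U\subset I$ be nonempty and open. There are arbitrarily long words $w$ with $T_{w}(x)\in U$.
\item{(2)} Let $X\subset I$ be finite and $\varepsilon>0$. There are words $w_{x}$ $(x\in X)$ of a common length such that $\{T_{w_{x}}(x)\mid x\in X\}$ lies in $I$ and has diameter less than $\varepsilon$.
\end{description}
\end{Lem}

\begin{proof}
Let $V\subset J_{0}$ be a nonempty open set. By \eqref{eq:cesaro} and Lemma \ref{base}-(1), there is $k(V)$ such that each point of $J$ is sent into $V$ by a word of length $kN$ with $k\le k(V)$.

(1) Send $x$ into $J$ by a long word (Theorem \ref{one}). Then use $V=T_{01}^{-1}(U)$, which lies in $J_{0}$ by \eqref{eq:01}, and append $01$.

(2) By Theorem \ref{one}, we may assume $X\subset J$. The point $p=1/(\beta^{2}-1)\in I_{01}$ is fixed by $T_{01}$. We show by induction on $\#X$ that, for each open interval $V$ with $p\in V\subset J_{0}$, words of a common length divisible by $N$ send all points of $X$ into $V$. Fix $x\in X$. Send the other points so close to $p$ that they stay in $V$ under $(01)^{kN/2}$ for all $k\le k(V)$. Meanwhile keep $x$ in $J$, using \eqref{eq:pm}. Then send the image of $x$ into $V$, and apply the power of $01$ of the same length to the other points.
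\end{proof}

\subsection{Proof of Theorem \ref{steer}}

The rule $P_{0}$ has no drift. We now modify it on a small set so that $g_{2},\dots,g_{m}$ acquire a positive drift.

\begin{Lem}\label{drift}
There is a fair mixing rule $Q$ such that, for each $j\ge2$, the mean of $g_{j}$ in one step of the stationary chain is positive.
\end{Lem}

\begin{proof}
Let $k$ be large, $n=kN$ and $h=\lceil k^{2/3}\rceil$. In this proof, constants do not depend on $k$. Choose independent random digits with
$$\PP(u_{i}=1)=\frac12+\frac1{2m}\sum_{j=2}^{m}\re\lambda_{j}^{i}\qquad(1\le i\le n).$$
The mean of $[u]_{j}$ is $O(1)$ for $j=1$ and $n/(4m)+O(1)$ for $j\ge2$. Its variance is at most $n$. So we can fix a word $u$ of length $n$ with
\begin{equation}\label{eq:u}
[u]_{1}=O(\sqrt n),\qquad[u]_{j}=\frac n{4m}+O(\sqrt n)\quad(j\ge2).
\end{equation}
After changing two digits, we may assume that $u$ begins with $01$. Then $I_{u}\subset J_{0}$.

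Fix nonzero Lipschitz functions $\chi_{1}:\R\to[0,1/2]$ and $\chi_{2}:\TT^{m}\to[0,1]$, independent of $k$, such that $\chi_{1}$ is supported in $J_{0}$ and $\re\theta_{j}\ge1/2$ for all $j$ on the support of $\chi_{2}$. Put
$$\chi(x,\theta):=\chi_{1}(T_{u}(x))\,\chi_{2}(\theta).$$
Define the rule $Q$ of length $L=(k+h)N$ as follows.
\begin{description}
\item{(a)} With probability $1-\chi(x,\theta)$, make $k+h$ steps of $P_{0}$.
\item{(b)} With probability $\chi(x,\theta)$, take the word $u$ and then make $h$ steps of $P_{b}$, where $b=-g_{1}(u,\theta)/h$.
\end{description}
By \eqref{eq:u}, $|b|\le1$ for large $k$. The mean of $g_{1}$ is $0$ in both cases, and (a) has probability at least $1/2$. So $Q$ is fair.

The operator of $Q$ on densities is $\mathcal{Q}_{\theta}=\cL_{\theta}^{k+h}+\mathcal{E}_{\theta}$. Here $\mathcal{E}_{\theta}\rho$ is the image of $\chi\rho$ under (b) minus its image under (a). We have
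$$\Var(\chi\rho)\le C\Var\rho,\qquad\|\chi\rho\|_{1}\le C\beta^{-n}\Var\rho.$$
Transport by $T_{u}$ preserves the $L^{1}$ norm and multiplies the variation by $\beta^{-n}$. So \eqref{eq:ly}, for $P_{0}$ and for $P_{b}$, gives
$$\Var(\mathcal{E}_{\theta}\rho)\le C\beta^{-n}\Var\rho.$$
Since $P_{0}$ is mixing, for large $k$ the operator $\mathcal{Q}_{\theta}$ at least halves the variation of each function with integral $0$. Thus $Q$ is mixing. Write its stationary densities as $\rho_{\theta}=\rho_{\theta}^{0}+\zeta_{\theta}$. Then $\zeta_{R^{L}\theta}=\mathcal{Q}_{\theta}\zeta_{\theta}+\mathcal{E}_{\theta}\rho_{\theta}^{0}$, and therefore
\begin{equation}\label{eq:zeta}
\sup_{\theta}\Var\zeta_{\theta}\le C\beta^{-n}.
\end{equation}
In particular, $\rho_{\theta}\ge c$ on $J_{0}$ for large $k$.

Let $j\ge2$, and let $\hat\gamma_{j}(x,\theta)$ be the mean of $g_{j}$ in case (b). By Lemma \ref{base}-(2), the stationary mean of $g_{j}$ under $Q$ equals
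\begin{equation}\label{eq:mean}
\iint\gamma_{j,k+h}\,\zeta_{\theta}\,dx\,d\theta+\iint\chi\,(\hat\gamma_{j}-\gamma_{j,k+h})\,\rho_{\theta}\,dx\,d\theta.
\end{equation}
Each step of $P_{0}$ changes $g_{j}$ by at most $N$. So mixing and \eqref{eq:zeta} give
$$\Bigl|\int\gamma_{j,k+h}\,\zeta_{\theta}\,dx\Bigr|\le N\sum_{l\ge0}\|\cL_{\theta}^{l}\zeta_{\theta}\|_{1}\le C\beta^{-n}.$$
On the support of $\chi$, we have $\hat\gamma_{j}\ge n/(8m)-o(k)$ by \eqref{eq:u}, while $\gamma_{j,k+h}=o(k)$ by Lemma \ref{base}-(2). Moreover $\iint\chi\,dx\,d\theta=c\beta^{-n}$. Hence \eqref{eq:mean} is at least $(ck-C)\beta^{-n}$, which is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steer}]
\emph{Claim.} There is $n_{0}$ such that for each $x\in J$ and each unit vector $\omega\in\C^{m}$, some word $w$ of length $n_{0}$ satisfies
$$T_{w}(x)\in J\quad\text{and}\quad G(w):=\re\sum_{j=1}^{m}\omega_{j}[w]_{j}\ge1.$$

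Write $\omega_{j}=|\omega_{j}|\theta_{j}$ with $\theta\in\TT^{m}$, so that $G(w)=\sum_{j}|\omega_{j}|g_{j}(w,\theta)$. Put $\sigma=\sum_{j\ge2}|\omega_{j}|$. Let $n_{0}$ be a large multiple of the length of $Q$, and run $Q$ from $(x,\theta)$ to obtain a word of length $n_{0}$. The mean of $g_{1}$ is $0$. By Lemma \ref{drift} and \eqref{eq:cesaro}, the mean of each $g_{j}$ with $j\ge2$ is at least $cn_{0}$. So some word with $T_{w}(x)\in J$ has $G(w)\ge c\sigma n_{0}$. On the other hand, Theorem \ref{one} gives a word with $T_{w}(x)\in J$ and $G(w)\ge(c(1-\sigma)-\sigma)n_{0}$. The larger of these two bounds is at least a fixed positive multiple of $n_{0}$. This proves the Claim.

Now let $x\in I$ and $v\in V$, and let $n$ be large. By Theorem \ref{one}, there is a word $w$ with $T_{w}(x)\in J$ whose length is congruent to $n$ modulo $n_{0}$ and is bounded in terms of $x$. We extend $w$ by words of length $n_{0}$, keeping $T_{w}(x)$ in $J$. Let $e=\pi([w])-v$ be the current error. If $e\neq0$, apply the Claim at $T_{w}(x)$ with $\omega_{j}=-\overline{e_{j}}\lambda_{j}^{-|w|}/\|e\|$. If $e=0$, use any $\omega$. The new error $\hat e$ satisfies
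$$\|\hat e\|^{2}\le\|e\|^{2}-2\|e\|+mn_{0}^{2}.$$
So $\|e\|^{2}$ drops by at least $1$ while $\|e\|\ge mn_{0}^{2}$, and otherwise $\|\hat e\|\le2mn_{0}^{2}$. Hence after a number of steps bounded in terms of $x$ and $V$, the error stays at most $C_{0}:=2mn_{0}^{2}$.
\end{proof}

\section{Finite Expansions}\label{sec:exact}

Define two symmetric subsets of $\Z[\beta]$, both containing $0$, by
\begin{align*}
\mathscr{F}&:=\{[u]-[v]\mid|u|=|v|\},\\
\mathscr{D}&:=\Bigl\{\sum_{i=0}^{n}e_{i}\beta^{i}\ \Big|\ n\ge0,\ e_{i}\in\{0,\pm1\}\Bigr\}\cap(-M,M).
\end{align*}
A \emph{descendant} of a finite set $X\subset I$ is a set $\{T_{w_{x}}(x)\mid x\in X\}\subset I$, where the words $w_{x}$ have a common length.

\begin{Obs}\label{inherit}
Let $|u|=|v|$.
\begin{description}
\item{(1)} If $y-x\in\Z[\beta]\setminus\mathscr{F}$, then $T_{v}(y)-T_{u}(x)\in\Z[\beta]\setminus\mathscr{F}$.
\item{(2)} If $y-x\in\mathscr{D}$ and $T_{u}(x),T_{v}(y)\in I$, then $T_{v}(y)-T_{u}(x)\in\mathscr{D}$.
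\end{description}
\end{Obs}

\begin{proof}
Both follow from $T_{v}(y)-T_{u}(x)=\beta^{|u|}(y-x-[v]+[u])$.
\end{proof}

\subsection{Synchronization}

We say that a finite set $X\subset\R$ is \emph{synchronizing} if there are words $w_{x}$ $(x\in X)$ of a common length such that $x-[w_{x}]$, or equivalently $T_{w_{x}}(x)$, does not depend on $x$. Subsets and translates of a synchronizing set are synchronizing. A set with a synchronizing descendant is synchronizing.

\begin{Prop}\label{sync}
Each finite subset of $\Z[\beta]$ with diameter less than $M$ is synchronizing.
\end{Prop}

We begin with a lemma. Its proof uses maximal sets of points no two of which can be merged. Such sets are familiar from the road coloring problem (\cite{ckk}) and from the coincidence rank of substitutions (\cite{bk}).

\begin{Lem}\label{DF}
$\mathscr{D}\subset\mathscr{F}$.
\end{Lem}

\begin{proof}
Call a nonempty finite set $X\subset I$ \emph{separated} if the difference of any two distinct points of $X$ lies in $\Z[\beta]\setminus\mathscr{F}$. By Observation \ref{inherit}-(1), each descendant of a separated set is separated and has the same cardinality.

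First we show that separated sets have bounded cardinality. Let $X$ be separated and $x_{0}\in X$. By Theorem \ref{steer}, for large $n$ there are words $w_{x}$ of length $n$ with
$$T_{w_{x}}(x)\in J,\qquad\|\pi([w_{x}])-\pi(x-x_{0})\|\le C_{0}\qquad(x\in X).$$
The numbers $\delta_{x}=T_{w_{x}}(x)-T_{w_{x_{0}}}(x_{0})\in\Z[\beta]$ are distinct, and for large $n$ they satisfy
$$|\delta_{x}|\le M,\qquad|\delta_{x}'|\le\beta M+1,\qquad\|\pi(\delta_{x})\|\le2C_{0}.$$
Only finitely many elements of $\Z[\beta]$ satisfy these bounds, and the bounds do not depend on $X$.

Now let $X$ be a separated set of maximal cardinality, and assume that $\delta\in\mathscr{D}\setminus\mathscr{F}$. There are words $u,v$ of the same length such that $T_{u}-T_{v}$ is the constant $\delta$. Since $|\delta|<M$, the open set $I_{u}\cap I_{v}$ is nonempty. By Lemma \ref{dense}-(1), after replacing $X$ with a descendant, we may assume that some $x\in X$ lies in $I_{u}\cap I_{v}$. Apply both $u$ and $v$ to $x$. To each other point of $X$, apply a word of length $|u|$ which keeps it in $I$. By Observation \ref{inherit}-(1) and $\delta\notin\mathscr{F}$, the images form a separated set with $\#X+1$ points. This is a contradiction.
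\end{proof}

\begin{proof}[Proof of Proposition \ref{sync}]
Join two points of $I$ by an edge if their difference lies in $\mathscr{D}$. After a translation, the given set lies in $I$. So it suffices to prove the following two statements about this graph.
\begin{description}
\item{(i)} Any $x,y\in I$ with $y-x\in\Z[\beta]$ are joined by a path.
\item{(ii)} Each finite connected subset of $I$ is synchronizing.
\end{description}

(i) Let $t_{0}=1$, and let $t_{n+1}$ be the fractional part of $\beta t_{n}$. Then $t_{n}\in\mathscr{D}\cap[0,1]$ is the value at $\beta$ of a monic integer polynomial of degree $n$. So the $t_{n}$ generate the additive group $\Z[\beta]$, and $y-x$ is a finite sum of numbers $\pm t_{n}$.

Since $\beta-1\in\mathscr{D}$, any two points of $I$ which are congruent modulo $(\beta-1)\Z$ are joined by a path. For $e=\pm t_{n}$, the open interval $I\cap(I-e)$ has length at least $M-1>\beta-1$. So each class modulo $(\beta-1)\Z$ contains a point $z$ with $z,z+e\in I$. Thus we can pass from any class to its translate by $e$, and (i) follows.

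(ii) We use induction on the cardinality. By Observation \ref{inherit}-(2), a descendant of a connected set is connected. So by Lemma \ref{dense}-(2), it suffices to treat a connected set $X$ with diameter less than $\beta^{-2}$ and at least two points. Take distinct $x,y\in X$ with $y-x\in\mathscr{D}$. Then $\beta^{2}(y-x)\in\mathscr{D}$. By Lemma \ref{DF}, there are words $u,v$ of the same length with
$$y-x=[01v]-[01u].$$
Translate $X$ so that $T_{01u}(x)=T_{01v}(y)=M/2$. Then $x\in I_{01}$, so $X$ still lies in $I$ by \eqref{eq:01}. Hence $X$ has a descendant in which $x$ and $y$ have the same image. This descendant is connected and has fewer points, so it is synchronizing. Therefore $X$ is synchronizing.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By reversing the words of Proposition \ref{sync}, we reach a large set of points from $x$. Theorem \ref{steer}, applied to $y^{*}$, then shows that one of these points leads to $y$.

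\begin{proof}[Proof of Theorem \ref{main}]
We have to find a word $w$ of length $n$ with $T_{w}(x)=y$. Since $\Z[\beta]$ is dense in $\R$, we can take $\delta_{0}\in\Z[\beta]$ with $(M-a)/2<\delta_{0}<M/2$. Put
$$\Delta:=\{\delta\in\Z[\beta]\mid|\delta|\le\delta_{0},\ |\delta^{*}|\le M+1,\ \|\pi(\delta)\|\le C_{0}\}\cup\{\delta_{0},-\delta_{0}\}.$$
This set is finite, contains $0$ and has diameter less than $M$. By Proposition \ref{sync}, there are words $w_{\delta}$ $(\delta\in\Delta)$ of a common length with $[w_{\delta}]=[w_{0}]+\delta$.

By Lemma \ref{dense}-(1), there are arbitrarily long words $v$ such that $z:=T_{v\tilde w_{0}}(x)\in I$. Put $l=|v|+|w_{0}|$. By Observation \ref{rev},
\begin{equation}\label{eq:patch}
T_{v\tilde w_{\delta}}(x)^{*}=[w_{\delta}\tilde v]+\beta^{-l}x^{*}=z^{*}+\delta\qquad(\delta\in\Delta).
\end{equation}
Taking $\delta=\pm\delta_{0}$, we see that $|z^{*}-M/2|\le M/2-\delta_{0}+\beta^{-l}|x^{*}|$. So we can fix $v$ such that
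\begin{equation}\label{eq:mid}
|z^{*}-M/2|<a/2.
\end{equation}

Let $n$ be large with $\beta^{n}x-y\in\Z[\beta]$, and put $k=n-l$. The vectors $\pi(y^{*}-\beta^{-k}z^{*})$ form a bounded set as $k$ varies. So by Theorem \ref{steer}, there is a word $u$ of length $k$ such that
$$T_{u}(y^{*})\in J,\qquad\|\pi(y^{*}-\beta^{-k}z^{*}-[u])\|\le C_{0}.$$
Put $\delta:=T_{u}(y^{*})-z^{*}$. We check that $\delta\in\Delta$. The last inequality says that $\|\pi(\delta)\|\le C_{0}$. By \eqref{eq:mid},
$$|\delta|<(M/2-a)+a/2<\delta_{0}.$$
By Observation \ref{rev}, $\delta^{*}=[\tilde u]+\beta^{-k}y-z$. Hence $|\delta^{*}|\le M+1$ for large $n$. Since $z\equiv\beta^{l}x$ modulo $\Z[\beta]$, we also have
$$\delta^{*}\equiv\beta^{-k}(y-\beta^{n}x)\equiv0\pmod{\Z[\beta]}.$$
Thus $\delta\in\Delta$.

Now \eqref{eq:patch} gives $T_{u}(y^{*})=T_{v\tilde w_{\delta}}(x)^{*}$. By Observation \ref{rev}, this means $T_{v\tilde w_{\delta}\tilde u}(x)=y$, and the word $v\tilde w_{\delta}\tilde u$ has length $n$.
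\end{proof}

\subsection{Proofs of Corollary \ref{cor} and Theorem \ref{newman}}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The inequalities are necessary, because the bounds are the sums of all negative and of all positive terms $(-\beta)^{-j}$ $(j\ge0)$. Conversely, let $z\in\Z[\beta]$ satisfy them. Put $x=\beta/(\beta^{2}-1)\in I$ and $y=x-z$. Then
$$y^{*}=\frac1{\beta^{2}-1}+\frac{z'}{\beta}\in I.$$
For even $n$, we have $\beta^{n}x-y=z+\beta+\beta^{3}+\cdots+\beta^{n-1}\in\Z[\beta]$. By Theorem \ref{main}, for large even $n$ this equals $\sum_{j<n}e_{j}\beta^{j}$ with $e_{j}\in\{0,1\}$. Hence
$$z=\sum_{j<n,\ j\text{ even}}e_{j}(-\beta)^{j}+\sum_{j<n,\ j\text{ odd}}(1-e_{j})(-\beta)^{j}.$$
For arbitrary $z\in\Z[\beta]$, the number $(-\beta)^{k}z$ satisfies the inequalities when $k$ is large. This gives the last assertion of (1).

(2) Suppose that $x$ has a purely periodic expansion, so that $T_{w}(x)=x$ for a nonempty word $w$. Since $x\in I$, both digits occur in $w$. By Observation \ref{rev}, $x^{*}$ is the fixed point of $T_{\tilde w}$, and so $x^{*}\in I$.

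Conversely, let $x^{*}\in I$. Take a positive integer $q$ with $qx\in\Z[\beta]$. Since $\beta$ is a unit of the finite ring $\Z[\beta]/q\Z[\beta]$, there are arbitrarily large $n$ with $\beta^{n}x-x\in\Z[\beta]$. Theorem \ref{main} with $y=x$ gives a nonempty word $w$ with $T_{w}(x)=x$.

Finally, let $x\in\Q(\beta)\cap I$ be arbitrary. By Lemma \ref{dense}-(1), there are arbitrarily long words $w$ ending in $10$ with $T_{w}(x)\in I$. By Observation \ref{rev} and \eqref{eq:01}, $T_{w}(x)^{*}\in I$ when $w$ is long. So $T_{w}(x)$ has a purely periodic expansion, and $x$ has an eventually periodic one.

(3) We have $(M/2)^{*}=M/2\in I$. By (2), $T_{w}(M/2)=M/2$ for some word $w$ of length $n\ge1$. This equation is $\sum_{i=1}^{n}(2w_{i}-1)\beta^{n-i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newman}]
The condition $\beta<\varphi$ is necessary by the bound of Odlyzko and Poonen \cite{op}. Let $\beta<\varphi$ and $z=1/\beta\in\Z[\beta]$. Since $\beta^{2}-1<\beta$, we have
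$$0<z'=\beta<\frac{\beta^{2}}{\beta^{2}-1}.$$
By Corollary \ref{cor}-(1), $1/\beta=f(-\beta)$ for a polynomial $f$ with coefficients in $\{0,1\}$. Hence $-\beta$ is a root of the Newman polynomial $1+Xf(X)$.
\end{proof}

\section*{Appendix: Proofs of Remarks \ref{conj} and \ref{trig}}

\begin{proof}[Proof of Remark \ref{conj}]
The conjugates of $\gamma:=\beta+1/\beta\in(2,\sqrt5)$ are $\gamma$ and the numbers $2\re\lambda_{j}\in(-2,2)$. Since $2\cos(3\pi/10)<1.18$, it suffices to show that one of them is at most $-1.18$.

Assume that they all lie in $(-1.18,\sqrt5)$. The polynomial $f(X)=X^{2}-X-1$ maps this interval into $[-5/4,\,1.77)$, and $f(\gamma)>1$. By Kronecker's theorem on algebraic integers with all conjugates in $[-2,2]$, there is $n$ such that the conjugates of $f(\gamma)$ are the numbers $2\cos(2\pi k/n)$ with $\gcd(k,n)=1$. The largest of them lies in $(1,1.77)$. Since $2\cos(2\pi/13)>1.77$, we get $7\le n\le12$. For $n=7,8,9,11,12$, the smallest conjugate is at most $-\sqrt2<-5/4$. So $n=10$ and $f(\gamma)=\varphi$.

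The discriminant $7+2\sqrt5$ of $f(X)-\varphi$ has norm $29$, so it is not a square in $\Q(\sqrt5)$. Hence the other root
$$\frac{1-\sqrt{7+2\sqrt5}}2=-1.193\ldots$$
is a conjugate of $\gamma$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Remark \ref{trig}]
We have $s_{0}=\sin\alpha$ and $s_{-1}+s_{0}=2\cos(\psi/2)\sin(\alpha-\psi/2)$. So the hypothesis means $0\le\alpha\le\psi/2$ modulo $2\pi$. Since $3\psi/2<\pi/2$, we get
\begin{align*}
s_{-1}+s_{0}+s_{1}+s_{2}&=4\cos(\psi/2)\cos\psi\,\sin(\alpha+\psi/2)>0,\\
s_{2}-s_{0}&=2\sin\psi\,\cos(\alpha+\psi)>0.
\end{align*}
The third number is
$$s_{2}+s_{3}-s_{0}=2\cos(\psi/2)\sin(\alpha+5\psi/2)-\sin\alpha.$$
It is a linear combination of $\sin\alpha$ and $\cos\alpha$, so it suffices to check its positivity at the two endpoints of $[0,\psi/2]$. At $\alpha=0$, it holds because $5\psi/2<\pi$. At $\alpha=\psi/2$, it is equivalent to
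$$2\sin3\psi-\tan(\psi/2)>0.$$
The left-hand side is concave on $[0,3\pi/10]$ and vanishes at $0$. At $\psi=3\pi/10$, it exceeds $0.61-0.51$. Hence it is positive on $(0,3\pi/10]$.
\end{proof}

\end{document}
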